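\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The almost sure cubic law]{Nonlinear Schr\"odinger Equation with a White-Noise Potential: The Almost Sure Cubic Law of Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the nonlinear Schr\"odinger equation with a homogeneous white-noise potential, Fannjiang bounded the ensemble-averaged spread by cubic polynomials in the propagation distance $z$. We prove that the cubic law holds for almost every realization of the medium, with the exact constant $2R/3$, where $R$ is the rate of energy input, and with a power-saving error. The wander of the centroid is of lower order. The result covers every subcritical power with either sign, the critical focusing case below the ground state, and a range of supercritical defocusing powers that includes the Kerr medium in dimensions up to three. In the subcritical case we also determine the $z^2$ term of the mean spread.

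For all other energy-subcritical nonlinearities we show that, almost surely, either the self-interaction energy is unbounded or the same law holds. The main step is to show that noise of any strength destroys concentrations of mass, solitons included.
\end{abstract}

\maketitle

\section{Introduction}

An intense beam in a medium with random impurities is subject to two competing effects. Scattering feeds transverse momentum into the beam, while a focusing nonlinearity tends to hold it together. Let $z$ be the distance of propagation, which we treat as time, and let $x\in\R^d$, $d\ge1$. With the Fresnel number scaled to one, the standard model is
\begin{equation}\label{nls}
i\partial_z\Psi+\tfrac12\Delta\Psi+g|\Psi|^{2\sigma}\Psi+V\circ\Psi=0,
\qquad \sigma>0,\quad (d-2)\sigma<2 .
\end{equation}
It is focusing for $g>0$. The product is that of Stratonovich, and $V$ is a real centered Gaussian field with
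\[
\av{V(z,x)V(z',x')}=\delta(z-z')\int e^{i(x-x')\cdot\xi}\Phi(\xi)\,d\xi ,
\]
where $\av{\cdot}$ is the ensemble average. Put
\[
R=\frac12\int|\xi|^2\Phi\,d\xi,\qquad D(x)=\int e^{ix\cdot\xi}\,\xi\otimes\xi\,\Phi\,d\xi .
\]
We assume throughout that $\Phi\ge0$ is even and that, for some $\beta>0$,
\begin{equation}\label{noise}
0<\int(1+|\xi|^4)\Phi\,d\xi<\infty,\qquad |D(x)|\le C(1+|x|)^{-\beta}.
\end{equation}
The datum is deterministic, with $\Psi_0\in H^1$, $x\Psi_0\in L^2$ and $\|\Psi_0\|_2=1$. The last condition is a normalization, since the mass can be absorbed into $g$.

We study the spread $S_x=\int|x|^2|\Psi|^2dx$. Fannjiang \cite{F} showed that $\av{S_x}$ is a cubic polynomial with leading term $\frac23Rz^3$ if $g=0$ or $d\sigma=2$. In the defocusing case he placed $\av{S_x}$ between cubics with leading coefficients $\frac13\min(2,d\sigma)R$ and $\frac13\max(2,d\sigma)R$. In the noncritical focusing cases he obtained one-sided bounds. For the linear equation see also \cite{JK,HKOS}. All these results concern ensemble averages. The gap between averaged and almost sure spreading was pointed out, for a linear lattice model, by Schenker \cite{Sch}. The scattering results of \cite{HRZ,FXZ} concern noise that decays in time or is localized in space, and do not apply to \eqref{nls}.

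A law for $\av{S_x}$ does not tell whether a beam broadens at all. If $V=x\cdot\dot B(z)$ with $B$ a Brownian motion, a soliton is carried rigidly along the path $\int_0^zB$. Then $\av{S_x}$ is cubic, but the width is constant and $S_x/z^3$ has no limit. We show that this behavior does not occur under \eqref{noise}. Consider the cases
\begin{itemize}
\item[(a)] $d\sigma<2$ and $g\in\R$;
\item[(b)] $d\sigma=2$ and $0<g<\|Q\|_2^{2\sigma}$, where $Q$ is the ground state of $\frac12\Delta Q+Q^{2\sigma+1}=Q$;
\item[(c)] $g\le0$ and $(5d-8)\sigma<10$.
\end{itemize}
In each of them there is $\kappa>0$ such that, with $\bar x$ the centroid,
\[
S_x(z)=\tfrac23Rz^3+O(z^{3-\kappa}),\qquad \bar x(z)=O(z^{3/2-\kappa})\qquad\text{almost surely}
\]
(Theorem~\ref{main}). In case (a) we also prove
\[
\av{S_x(z)}=\tfrac23Rz^3+2H(0)z^2+o(z^2),
\]
where $H$ is the Hamiltonian (Theorem~\ref{mean}). For any other $\sigma$ and $g$, the almost sure law holds on the event that the self-interaction energy stays bounded (Theorem~\ref{alt}). In case (a) the power $\sigma$ may be arbitrarily small and $|g|$ arbitrarily large. We never compare the solution with a linear one over long times.

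The proof plays two estimates against each other. An interaction Morawetz identity, in the tradition of \cite{CKSTT,PV,CGT,DM}, bounds the time average of the relative kinetic energy of nearby parts of the beam. A local energy law shows that the noise drives this quantity above any given level wherever mass stays concentrated. The energy flux to small scales is controlled by the commutator argument of Constantin, E and Titi \cite{CET}. Concentrations are therefore rare, and this makes the martingales in the variance identity negligible.

\section{Wigner distribution}

We use the Wigner distribution
\[
W(z,x,\xi)=(2\pi)^{-d}\int e^{-i\xi\cdot y}\,\Psi(z,x+y/2)\bar\Psi(z,x-y/2)\,dy
\]
only through its moments of order at most two. Write $\rho=|\Psi|^2$, $j=\im(\bar\Psi\nabla\Psi)$ and
\begin{gather*}
\bar x=\int x\rho,\qquad \bar p=\int j,\qquad S_{xp}=\int x\cdot j,\qquad S_p=\|\nabla\Psi\|_2^2,\\
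P=\int\rho^{\sigma+1},\qquad H=\frac12S_p-\frac g{\sigma+1}P .
\end{gather*}
Concentration of mass is measured by
\[
m=m(\Psi)=\sup_y\int_{|x-y|\le1}\rho\,dx .
\]
For $L>0$ put
\[
\Xi(x,y)=\nabla\Psi(x)\Psi(y)-\Psi(x)\nabla\Psi(y),\qquad
K_L=\frac12\iint_{|x-y|\le L}|\Xi|^2dx\,dy .
\]
Up to a total derivative, $|\Xi|^2$ equals $\iint|\xi-\xi'|^2W(x,\xi)W(y,\xi')d\xi d\xi'$. Thus $K_L$ is a local temperature at scale $L$. Both $m$ and $K_L$ are invariant under translations and Galilean boosts.

The quantity $K_L$ controls the gradient in the local rest frame. Let $0\le\chi\le1$ be supported in $\{|x|\le L/2\}$ with $|\nabla\chi|\le1$, and let $\mu=\int\chi\rho>0$ and $p=\int\chi j$. Then
\[
\int\Xi(x,y)\chi(y)\bar\Psi(y)\,dy=\mu\nabla\Psi(x)-\Big(ip-\frac12\int\rho\nabla\chi\Big)\Psi(x),
\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{frame}
\big\|\nabla\Psi-i(p/\mu)\Psi\big\|_{L^2(|x|\le L/2)}\le\mu^{-1}\big(\sqrt{2K_L}+1\big).
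\end{equation}

\section{The evolution equations}

Write $V\,dz=dB=\sum_ke_k(x)\,dB_k(z)$ with independent Brownian motions $B_k$ and real $e_k\in C^2_b$. Then $\sum\nabla e_k(x)\otimes\nabla e_k(y)=D(x-y)$ and
\begin{equation}\label{ek}
\sum e_k^2=c_\Phi:=\int\Phi,\qquad \sum e_k\nabla e_k=0,\qquad \sum|\nabla e_k|^2=2R,\qquad \sum|\nabla^2e_k|^2\le C .
\end{equation}
With $F(\Psi)=|\Psi|^{2\sigma}\Psi$, the It\^o form of \eqref{nls} is
\begin{equation}\label{ito}
d\Psi=\Big(\frac i2\Delta\Psi+igF(\Psi)-\frac{c_\Phi}2\Psi\Big)dz+i\sum e_k\Psi\,dB_k .
\end{equation}

Define exponents by
\[
r=2\sigma+2,\qquad q=\frac{2r}{d\sigma}>2,\qquad \frac2q+\frac{2\sigma}\theta=1,\qquad r_0=2+\frac4d ,
\]
and let $X(I)=C(I;L^2)\cap L^q(I;L^r)\cap L^{r_0}(I\times\R^d)$. The Strichartz estimates \cite{Caz} bound the $X(I)$ norm of a solution of $i\partial_zw+\frac12\Delta w=f_1+f_2$ by
\[
C\big(\|w(s)\|_2+\|f_1\|_{L^1L^2}+\|f_2\|_{L^{q'}L^{r'}}\big)
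\]
for any $s\in I$. We combine them with H\"older's inequality,
\begin{equation}\label{holder}
\big\||f|^{2\sigma}w\big\|_{L^{q'}L^{r'}}\le\|f\|_{L^\theta L^r}^{2\sigma}\|w\|_{L^qL^r}.
\end{equation}
The stochastic version, due to Brze\'zniak and Millet \cite{BM} (see \cite[Section~2]{Hor} for this form), states that for predictable $f_k$ and $2\le N<\infty$
\begin{equation}\label{sstr}
\av{\Big\|\sum_k\int_0^ze^{i(z-s)\Delta/2}f_k\,dB_k\Big\|_{X(0,T)}^N}
\le C_N\av{\Big(\int_0^T\sum_k\|f_k\|_2^2\,ds\Big)^{N/2}} .
\end{equation}
By scaling, the constant does not depend on $T$.

Fix $0<\alpha\le\min(1,2\sigma)$ with $2+\alpha<q$. We also fix $\nu\ge\max(q,r)$ with
\begin{equation}\label{nu}
\frac{2+\alpha}q+\frac{2\sigma-\alpha}\nu\le1 .
\end{equation}
In cases (a) and (b) we have $q\ge r$, and we take $\nu=q$. Otherwise we take any sufficiently large $\nu>\theta$. Thus $\nu>\theta$ except in case (b), where $\nu=\theta=q=r=r_0$.

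\subsection{Basic properties}

Solutions with $H^1$ data are constructed by Kato's method \cite{Caz}. Multiply $F(f)$ by a Lipschitz cutoff function of $\|f\|_r$ which equals $1$ on $[0,N]$ and vanishes beyond $2N$. The truncated map $F_N$ is globally Lipschitz from $L^r$ to $L^{r'}$, and $\|\nabla F_N(f)\|_{r'}\le C_N\|\nabla f\|_r$. Also $\sum\|e_kf\|_{H^s}^2\le C\|f\|_{H^s}^2$ for $s=0,1$. Since $q>2$, the Duhamel map is a contraction on adapted processes in $L^2(\Omega;X(I))$ when $|I|$ is small in terms of $N$. It preserves a ball for the corresponding norm of $(\Psi,\nabla\Psi)$, and this ball is closed for the weaker norm. Iteration gives a global solution of the truncated equation. Solutions for different truncations agree until $\|\Psi\|_r$ reaches the smaller level.

We obtain a unique solution of \eqref{ito} up to a stopping time $z_*$. Both $\Psi$ and $\nabla\Psi$ lie in $X(I)$ for compact $I\subset[0,z_*)$, and
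\begin{equation}\label{life}
z_*<\infty\quad\Longrightarrow\quad\sup_{z<z_*}P(z)=\infty .
\end{equation}
The solution is a measurable function of the datum and the noise, and it has the Markov property. Translations and Galilean boosts preserve the law of the noise, so they map solutions to solutions in law.

Mollifying \eqref{ito}, applying It\^o's formula and using $\nabla\Psi\in L^qL^r$ to pass to the limit, we get the weak identities
\begin{equation}\label{cons}
\begin{split}
d\rho&=-\nabla\cdot j\,dz,\\
dj&=\Big(-\nabla\cdot\re(\nabla\Psi\otimes\nabla\bar\Psi)+\frac14\nabla\Delta\rho+\frac{g\sigma}{\sigma+1}\nabla\rho^{\sigma+1}\Big)dz+\rho\,\nabla dB .
\end{split}
\end{equation}
The It\^o corrections cancel by \eqref{ek}. In particular $\|\Psi\|_2=1$.

For a real vector field $f$, the local martingale $dM=\int f\cdot\nabla dB\,dx$ has quadratic variation
\begin{equation}\label{qv}
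\frac{d[M]}{dz}=\iint f(x)\cdot D(x-y)f(y)\,dx\,dy\le\min\big(2R\|f\|_1^2,\ \omega\|f/\Psi\|_2^2\big),
\end{equation}
where $\omega=\||D|*\rho\|_\infty\le2R$. By \eqref{noise}, $\omega\le C(\lambda^dm+\lambda^{-\beta})$ for all $\lambda\ge1$. Hence
\begin{equation}\label{omega}
\omega\le Cm^{\beta'},\qquad \beta'=\beta/(d+\beta).
\end{equation}
If $\beta>d$, summing over unit cubes shows that we may take $\beta'=1$ instead. We shall also use the bound
\begin{equation}\label{doob}
\PP\big(\sup|M|\ge a,\ [M]_\infty\le a'\big)\le 4a'/a^2
\end{equation}
for continuous local martingales starting at $0$. It follows from stopping and Doob's inequality.

\section{Energy and variance identity}

Pathwise energy and variance identities were derived by de Bouard and Debussche \cite{dBD} for spatially decaying noise. We need a local form of the energy law with a quantitative remainder.

Let $0<\ell\le1$. Let $J$ be convolution with a standard nonnegative mollifier $\phi_\ell$ supported in $\{|h|\le\ell\}$. Put $v=J\Psi$, $j_v=\im(\bar v\nabla v)$ and $\delta_h\Psi=\Psi(\cdot-h)-\Psi$. Let $0\le\chi\le1$ be smooth and supported in a set $O$, with $|\nabla\chi|\le C\ell^4$, and let $O'$ contain the $\ell$-neighborhood of $O$. Define $\mu=\int\chi\rho$ and
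\begin{gather*}
E=\int\chi\Big(\frac12|\nabla v|^2-\frac g{\sigma+1}|v|^r\Big),\qquad
u=\Big(\ell^{-d}\int_{|h|\le\ell}\|\delta_h\Psi\|_{L^r(O)}^2\,dh\Big)^{1/2},\\
b=1+\|\nabla\Psi\|_{L^2(O')},\qquad \hat b=1+\|\nabla v\|_{L^2(O)}+\|v\|_{L^r(O)} .
\end{gather*}

\begin{prop}\label{local}
For $z<z_*$,
\[
dE=R\mu\,dz+\int\chi j_v\cdot\nabla dB\,dx+\mathcal R\,dz+\sum\mathcal R_k\,dB_k ,
\]
where
\begin{align*}
|\mathcal R|&\le C\ell(b^2+P)+C\big(\ell^{-2}u+\hat b^{\,r-1}\big)u^{1+\alpha}\|\Psi\|_r^{2\sigma-\alpha},\\
\Big(\sum\mathcal R_k^2\Big)^{1/2}&\le C\ell\,\hat b^{\,r-1}\big(b+\|\Psi\|_r\big).
\end{align*}
\end{prop}

\begin{proof}
Put $\mathcal A=\frac12\Delta v+gF(v)$, $\mathcal C=JF(\Psi)-F(v)$ and $\mathcal C_k=J(e_k\Psi)-e_kv$. Then $v$ is an It\^o process in $H^1$ with
\[
dv=\Big(i\mathcal A+ig\,\mathcal C-\frac{c_\Phi}2v\Big)dz+i\sum(e_kv+\mathcal C_k)\,dB_k .
\]
The functional $E$ is $C^2$ on $H^1$, and
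\[
E'(v)f=-2\re\int\chi\bar{\mathcal A}f-\re\int(\nabla\chi\cdot\nabla\bar v)f .
\]
Take $f=i\mathcal A+ig\,\mathcal C=\frac i2\Delta v+igJF(\Psi)$. The term with $\nabla\chi$ is at most $C\ell^4(\ell^{-3}+\ell^{-1}P)$. Since $\re(i|\mathcal A|^2)=0$, the other term is at most $C\|\mathcal A\|_{L^r(O)}\|\mathcal C\|_{L^{r'}(O)}$. From $\int\Delta\phi_\ell=0$ we get
\[
\|\mathcal A\|_{L^r(O)}\le C(\ell^{-2}u+\hat b^{\,r-1}).
\]
To bound $\mathcal C$ we use, for $a,a'\in\mathbb C$ and with $F'$ the real differential,
\[
|F(a+a')-F(a)-F'(a)a'|\le C|a'|^{1+\alpha}(|a|+|a'|)^{2\sigma-\alpha}.
\]
Apply this at $a=\Psi(x)$, first with $a'=\delta_h\Psi(x)$ averaged against $\phi_\ell(h)$, and then with $a'=v(x)-\Psi(x)$. The constant and linear terms cancel in the difference. H\"older's inequality and $1+\alpha\le2$ give
\[
\|\mathcal C\|_{L^{r'}(O)}\le Cu^{1+\alpha}\|\Psi\|_r^{2\sigma-\alpha}.
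\]

If all $\mathcal C_k$ vanished, then by \eqref{ek} the remaining terms of It\^o's formula would add up to
\[
R\int\chi|v|^2dx\,dz+\int\chi j_v\cdot\nabla dB\,dx .
\]
Here $|\int\chi|v|^2-\mu|\le C\ell b$. Since $\mathcal C_k(x)=\int\phi_\ell(h)\,\delta_he_k(x)\Psi(x-h)\,dh$, \eqref{ek} also gives
\[
\Big(\sum|\mathcal C_k|^2\Big)^{1/2}\le C\ell\,J|\Psi|,\qquad
\Big(\sum|\nabla\mathcal C_k|^2\Big)^{1/2}\le C\ell\,J(|\Psi|+|\nabla\Psi|).
\]
So the $\mathcal C_k$ change the second-order term by at most $C\ell(b^2+P)$. They add the martingale coefficients
\[
\mathcal R_k=\re\int i\chi\big(\nabla\bar v\cdot\nabla\mathcal C_k-2g\overline{F(v)}\,\mathcal C_k\big),
\]
which obey the stated bound.
\end{proof}

Take $\chi\equiv1$. Then $u\le C\ell\|\nabla\Psi\|_r$, and the remainders vanish as $\ell\to0$ because $2+\alpha<q$. This gives the energy law
\begin{equation}\label{energy}
H(z)=H(0)+Rz+M_H(z),\qquad d[M_H]\le\omega S_p\,dz .
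\end{equation}

Let $T\ge1$, and let $\tau\le\min(T,z_*)$ be a stopping time before which $S_p\le C_1H+C_2T$. The Burkholder--Davis--Gundy inequality gives $\av{\sup S_p^N}\le CT^N+C\av{(T\sup S_p)^{N/2}}$. After localization this yields
\begin{equation}\label{Sp}
\av{\sup_{z<\tau}S_p^N}\le C_NT^N\qquad\text{for all }N\ge1 .
\end{equation}
In cases (a)--(c) the hypothesis holds with $\tau=\min(T,z_*)$. This is clear in (c). In (a) and (b) it follows from the Gagliardo--Nirenberg inequality $P\le CS_p^{d\sigma/2}$, with Weinstein's sharp constant \cite{Wei} in (b). By \eqref{life}, $z_*=\infty$ almost surely in these three cases.

\subsection{Variance identity}

We test \eqref{cons} against cutoffs of $1$, $x$ and $|x|^2$ and remove the cutoffs. This gives $S_x^{1/2}(z)\le S_x^{1/2}(0)+\int_0^zS_p^{1/2}$ and
\begin{equation}\label{var}
dS_x=2S_{xp}\,dz,\qquad dS_{xp}=\Big(2H+\frac{g(2-d\sigma)}{\sigma+1}P\Big)dz+dM_{xp},\qquad d\bar x=\bar p\,dz .
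\end{equation}
Here $M_{xp}$ and $\bar p$ are local martingales. By \eqref{qv},
\begin{equation}\label{qv2}
d[M_{xp}]\le\omega S_x\,dz,\qquad d[\bar p_i]\le\omega\,dz\quad(1\le i\le d).
\end{equation}

\subsection{Two-point identity}

Let $a=a_L=(L^2+|x|^2)^{1/2}$ and
\[
\mathcal M=\iint\nabla a(x-y)\cdot j(x)\rho(y)\,dx\,dy,\qquad|\mathcal M|\le S_p^{1/2}.
\]
The density $\rho$ has no martingale part, so the product rule has no It\^o correction. From \eqref{cons} and $\bar\Psi\nabla\Psi=\frac12\nabla\rho+ij$ we obtain
\begin{equation}\label{mor}
d\mathcal M=\Big(\frac12\iint\bar\Xi\cdot\nabla^2a(x-y)\,\Xi+\frac12\mathcal X_L-\frac{g\sigma}{\sigma+1}\mathcal Y_L\Big)dz+\int\rho\,(\nabla a*\rho)\cdot\nabla dB\,dx,
\end{equation}
where
\[
\mathcal X_L=\iint\Delta a(x-y)\nabla\rho(x)\cdot\nabla\rho(y),\qquad
\mathcal Y_L=\iint\Delta a(x-y)\rho^{\sigma+1}(x)\rho(y).
\]
The martingale has quadratic variation at most $2Rz$.

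We have $\nabla^2a\ge L^2a^{-3}\,\mathrm{Id}$, so the first term of the drift is at least $K_L/(3L)$. Moreover
\[
\Delta a=(d-1)a^{-1}+L^2a^{-3}\le d/L
\]
is a positive mixture of Gaussians. Hence $\mathcal X_L\ge0$ and $0\le\mathcal Y_L\le (d/L)P$. If a stopping time $\tau\le T$ with $\tau<z_*$ satisfies \eqref{Sp}, then for all $L>0$
\begin{align}
\av{\int_0^\tau K_L\,dz}&\le CLT^{1/2}+C\av{\int_0^\tau P\,dz},\label{cold}\\
\av{\int_0^\tau(\mathcal X_L+|g|\mathcal Y_L)\,dz}&\le CT^{1/2}\qquad\text{if }g\le0 .\label{defoc}
\end{align}

\subsection{Bounds on unit intervals}

Although the energy grows, in cases (a) and (b) the local space-time norms are controlled by the mass alone. For (b) we use the perturbative idea of Fan and Xu \cite{FX}.

\begin{prop}\label{unit}
In cases (a) and (b) there are constants $A$ and $C_N$ such that, for every $H^1$ datum of unit mass, $s\ge0$, $0<\lambda\le1$ and $N\ge2$,
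\[
\PP\big(\|\Psi\|_{X(s,s+\lambda)}>A\big)\le C_N\lambda^{N/2},\qquad
\av{\|\Psi\|^N_{X(s,s+1)}}\le C_N .
\]
In case (a) there is also $c>0$ such that
\[
\av{\|\Psi(z)-e^{i(z-s)\Delta/2}\Psi(s)\|_2}\le C\lambda^c\qquad\text{for }s\le z\le s+\lambda .
\]
\end{prop}

\begin{proof}
On $I=[s,s+\lambda]$ let
\[
Z(z)=\int_s^ze^{i(z-z')\Delta/2}\Big(i\Psi\,dB-\frac{c_\Phi}2\Psi\,dz'\Big).
\]
By \eqref{sstr}, $\av{\|Z\|_X^N}\le C_N\lambda^{N/2}$. For the first claim it is enough to find $\eta>0$ such that $\lambda\le\eta$ and $\|Z\|_X\le\eta$ imply $\|\Psi\|_X\le A$.

In case (a), the nonlinear Duhamel term has $X$ norm at most $C\lambda^{1-r/q}\|\Psi\|_{L^qL^r}^{r-1}$. Since $r<q$, a continuity argument applies.

In case (b) we use two deterministic results. By Dodson's theorem \cite{Dod}, solutions of unit mass of the equation with $V=0$ are global, with $L^{r_0}(\R\times\R^d)$ norm at most some $A_0$. The stability theorem \cite[Section~3]{KV} concerns approximate solutions with given bounds in $L^\infty L^2$ and $L^{r_0}_{z,x}$. It says that if the error is small enough in $L^{r_0'}_{z,x}$, the approximate solution lies within distance $1$ in $L^{r_0}_{z,x}$ of the exact solution with the same datum. Now $\Psi-Z$ solves the deterministic equation with error $g(F(\Psi-Z)-F(\Psi))$. This error is $O(\eta)$ as long as $\|\Psi-Z\|_{L^{r_0}_{z,x}}\le A_0+2$. By continuity this norm stays below $A_0+1$ on $I$, and the Strichartz estimates give the claim.

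Splitting a unit interval into $n$ equal parts gives $\PP(\|\Psi\|_{X(s,s+1)}>nA)\le C_Nn^{1-N/2}$ for every $N$. This proves the moment bounds. The last claim follows from them and the above bound on the Duhamel term.
\end{proof}

\section{Heating of a concentrated beam}

The next proposition holds for all $\sigma$ and $g$ allowed in \eqref{nls}. It says that a beam which starts with a concentration of mass is unlikely to stay cold. The constants do not depend on the $H^1$ norm of the datum. This matters because we apply the result at late times, when that norm is large.

\begin{prop}\label{heat}
There are $c_1\ge1$, depending only on $d,\sigma,\alpha,\nu$, and $n_0$ with the following property. For an integer $n\ge n_0$ put
\[
\Lambda=n^{1/(2q+10)},\qquad L=n^{c_1},\qquad G=K_L+\|\Psi\|_r^\nu .
\]
For every datum $f\in H^1$ with $\|f\|_2=1$ and $m(f)\ge1/\Lambda$, the event
\[
\mathcal E=\Big\{z_*>n,\ \int_0^nG\,dz\le\Lambda n\Big\}
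\]
has probability at most $1/2$.
\end{prop}

\begin{proof}
Put $\ell=L^{-1/4}$. The exponents $C$ in the bounds $n^C$ below do not depend on $c_1$, which is chosen last. We remove from $\mathcal E$ finitely many events of probability $O(1/\Lambda)$ and show that nothing remains.

Let $O=\{|x|\le L/8\}$ and $O'=\{|x|\le L/2\}$. Choose standard cutoffs at scale $L$ as follows: $\chi$ equals $1$ on $\{|x|\le L/16\}$ and is supported in $O$, and $\tilde\chi$ equals $1$ on $O$ and is supported in $\{|x|\le L/4\}$. We use the notation of Proposition~\ref{local} and put $p=\int\chi j$. After a translation and a boost we may assume that $\mu_0:=\mu(0)\ge1/\Lambda$ and $p(0)=0$.

\smallskip
\emph{Step 1: the local rest frame.}
Let $\tau$ be the minimum of $n$, $z_*$ and the first time at which
\[
\int_0^zG=2\Lambda n,\qquad\text{or}\qquad\mu=\frac1{2\Lambda},\qquad\text{or}\qquad|p|=n .
\]
All stochastic integrals are stopped at $\tau$. Before $\tau$, \eqref{frame} gives $b\le C\Lambda(n+K_L^{1/2})$. Also $P\le1+G$. Hence
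\begin{equation}\label{b}
\int_0^\tau(b^2+P)\,dz\le Cn^4 .
\end{equation}
Let $\pi(z)=\int_0^z\int\chi\rho\,\nabla dB\,dx$. By \eqref{cons} and \eqref{b}, before $\tau$
\begin{equation}\label{mup}
|\mu-\mu_0|+|p-\pi|\le Cn^4/L .
\end{equation}
Each component of $\pi$ has quadratic variation at most $2Rn$, so we may remove the event $\{\sup|\pi|>n/2\}$. For large $c_1$, none of the three stopping conditions can occur on the rest of $\mathcal E$. There $\tau=n$.

\smallskip
\emph{Step 2: the energy flux is negligible.}
For $|h|\le\ell$ let $w_h=\tilde\chi\,\delta_h\Psi$, so that $\|w_h\|_2\le\ell b$. Let
\[
Z_h(z)=i\sum_k\int_0^{z\wedge\tau}e^{i(z-s)\Delta/2}\,\tilde\chi\,\delta_h(e_k\Psi)\,dB_k .
\]
By \eqref{ek}, $\sum\|\tilde\chi\,\delta_h(e_k\Psi)\|_2^2\le C\ell^2b^2$. So \eqref{sstr} and \eqref{b} give $\av{\|Z_h\|^2_{X(0,n)}}\le C\ell^2n^4$. After removing an event of probability $O(1/n)$ we have
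\begin{equation}\label{Z}
\ell^{-d}\int_{|h|\le\ell}\|Z_h\|_{X(0,n)}^2\,dh\le\ell^2n^5 .
\end{equation}
On the remaining event, pathwise,
\[
\big(i\partial_z+\tfrac12\Delta\big)(w_h-Z_h)=f_1-g\tilde\chi\,\delta_hF(\Psi),
\]
where
\[
f_1=\nabla\tilde\chi\cdot\nabla\delta_h\Psi+\tfrac12\Delta\tilde\chi\,\delta_h\Psi-\tfrac i2c_\Phi w_h .
\]
We have $\|f_1\|_2\le C\ell b$ and
\[
|\tilde\chi\,\delta_hF(\Psi)|\le C\big(|\Psi|^{2\sigma}+|\Psi(\cdot-h)|^{2\sigma}\big)|w_h| .
\]

We can divide $[0,n]$ into at most $n^C$ equal intervals $I$ on each of which $\|\Psi\|_{L^\theta(I;L^r)}\le C$. If $\nu>\theta$, this follows from
\[
\|\Psi\|_{L^\theta(I;L^r)}\le|I|^{1/\theta-1/\nu}(\Lambda n)^{1/\nu}.
\]
In case (b) we take $|I|=1/n$ and use Proposition~\ref{unit} with $N=6$, removing an event of probability $O(1/n)$.

By \eqref{b}, each $I$ contains a time at which $\|w_h\|_2\le\ell b\le\ell n^C$. Split $I$ into a bounded number of pieces on which the $L^\theta L^r$ norm of $\Psi$ is small. Starting from that time, apply the Strichartz estimates and \eqref{holder} forward and backward across these pieces. Since we start afresh in each $I$, the constants do not multiply from one $I$ to the next. Summing over $I$ gives
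\[
\|w_h\|_{X(0,n)}\le n^C\big(\ell+\|Z_h\|_{X(0,n)}\big).
\]
Now use \eqref{Z}, Minkowski's inequality, the formula $\nabla v=\int\nabla\phi_\ell(h)\delta_h\Psi\,dh$ and the Sobolev inequality on $O$. We obtain
\[
\|u\|_{L^q(0,n)}\le\ell n^C,\qquad \sup_{[0,n]}\hat b\le n^C .
\]
With \eqref{nu} and \eqref{b}, Proposition~\ref{local} gives $\int_0^n|\mathcal R|\le\ell^\alpha n^C$ and $\int_0^n\sum\mathcal R_k^2\le\ell^2n^C$. By \eqref{doob} we may remove one more event and conclude that, for $z\le n$,
\begin{equation}\label{Eloc}
E(z)-E(0)=R\int_0^z\mu\,ds+\int_0^z\!\!\int\chi j_v\cdot\nabla dB\,dx+O(\ell^\alpha n^C).
\end{equation}

\smallskip
\emph{Step 3: the internal energy.}
Let $\mathcal I=E-|\pi|^2/(2\mu_0)$ and
\[
\Gamma(x)=\int|\xi|^2(1-\cos x\cdot\xi)\Phi\,d\xi,\qquad
\Theta=\iint\Gamma(x-y)(\chi\rho)(x)(\chi\rho)(y)\,dx\,dy\ge0 .
\]
The drift of $|\pi|^2$ is $2R\mu^2-\Theta$. So \eqref{mup} and \eqref{Eloc} give
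\begin{equation}\label{I}
\mathcal I(z)-\mathcal I(0)=\frac1{2\mu_0}\int_0^z\Theta\,ds+M(z)+O(\ell^\alpha n^C),
\end{equation}
where $dM=\int\chi(j_v-\pi\rho/\mu_0)\cdot\nabla dB\,dx$.

Let $\zeta=p/\mu$. Since $J$ commutes with $\nabla-i\zeta$, \eqref{frame} gives
\begin{equation}\label{vrel}
\|\nabla v-i\zeta v\|_{L^2(O)}\le2\Lambda\big(\sqrt{2K_L}+1\big).
\end{equation}
We have $j_v-\zeta|v|^2=\im\big(\bar v(\nabla v-i\zeta v)\big)$ and $\|v-\Psi\|_{L^2(O)}\le\ell b$. With \eqref{mup} it follows that
\[
\|\chi(j_v-\pi\rho/\mu_0)\|_1\le2\Lambda\big(\sqrt{2K_L}+1\big)+\ell n^Cb .
\]
For large $c_1$, \eqref{qv} then gives $[M]_n\le C\Lambda^3n$. By \eqref{doob}, after removing a last event,
\begin{equation}\label{M}
\sup_{[0,n]}|M|\le\Lambda^2\sqrt n .
\end{equation}

\smallskip
\emph{Step 4: contradiction.}
Call a time \emph{regular} if $G\le8\Lambda$. On $\mathcal E$ the other times in $[0,n]$ have measure at most $n/8$.

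At a regular time the internal energy is small. Indeed $b\le Cn^2$, and an integration by parts gives $|\int\chi j_v-p|\le C\ell b^2$. Expanding the square and using \eqref{mup},
\[
\mathcal I=\frac12\int\chi|\nabla v-i\zeta v|^2-\frac g{\sigma+1}\int\chi|v|^r+O(\ell n^C).
\]
By \eqref{vrel}, $|\mathcal I|\le C\Lambda^3+\ell n^C$.

At a regular time the heating rate is bounded below. The function $\Gamma$ is positive off the origin, has a positive definite Hessian at the origin, and tends to $2R$ at infinity. Hence $\Gamma(x)\ge c\min(|x|^2,1)$. By H\"older's inequality, a ball of radius $\ep$ carries mass at most $C\|\Psi\|_r^2\ep^{4/q}\le C\Lambda\ep^{4/q}$. This is at most $\mu/2$ if $\ep=c\Lambda^{-q/2}$ with $c$ small. Therefore
\[
\Theta\ge c\,\ep^2\mu^2\ge c\Lambda^{-q-2}.
\]

Choose regular times $z_1\le n/4$ and $z_2\ge3n/4$. The regular times between them have measure at least $3n/8$. By \eqref{I} and \eqref{M},
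\[
c\Lambda^{-q-2}n\le C\Lambda^3+2\Lambda^2\sqrt n+\ell^\alpha n^C .
\]
Fix $c_1$ so large that the last term is at most $1$. Since $n=\Lambda^{2q+10}$, the left side is $c\Lambda^{q+8}$ and the right side is $O(\Lambda^{q+7})$. This is impossible for large $n$. Hence $\PP(\mathcal E)=O(1/\Lambda)$.
\end{proof}

We now combine heating with the upper bound \eqref{cold}. Put $\ep_0=1/(4c_1(2q+10))$.

\begin{cor}\label{deloc}
Suppose that for large $T$ the stopping time $\tau=\tau_T\le T$ satisfies $\tau<z_*$, \eqref{Sp} and
\begin{equation}\label{hyp}
\av{\int_0^\tau\|\Psi\|_r^\nu\,dz}\le CT^{1+\ep_0}.
\end{equation}
Then $\av{\int_0^\tau P\,dz}\le CT^{1+\ep_0}$ and $\av{\int_0^\tau m\,dz}\le CT^{1-\ep_0}$.
\end{cor}

\begin{proof}
The first bound holds because $\nu\ge r$. Take $n=\lfloor T^{1/(2c_1)}\rfloor$. Then $n\le L\le T^{1/2}$, and $\Lambda$ is comparable to $T^{2\ep_0}$. By \eqref{cold}, $\av{\int_0^\tau G}\le CT^{1+\ep_0}$.

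Let $\mathcal E_s=\{s<\tau,\ m(s)\ge1/\Lambda\}$. By the Markov property and Proposition~\ref{heat}, given $\mathcal E_s$ there is probability at least $1/2$ that either $z_*\le s+n$ or $\int_s^{s+n}G>\Lambda n$. Hence
\[
\frac12\PP(\mathcal E_s)\le\PP(s<\tau\le s+n)+\frac1{\Lambda n}\av{\int_s^{s+n}\mathbf 1_{z<\tau}\,G\,dz}.
\]
Integrating over $s\in[0,T]$ and using $m\le1$, we get
\[
\av{\int_0^\tau m\,dz}\le\frac T\Lambda+2n+\frac2\Lambda\av{\int_0^\tau G\,dz}\le CT^{1-\ep_0}.\qedhere
\]
\end{proof}

\section{Dispersion rate}

We say that a realization \emph{obeys the cubic law with exponent} $\kappa$ if $z_*=\infty$ and, as $z\to\infty$,
\begin{equation}\label{law}
\begin{gathered}
S_x=\tfrac23Rz^3+O(z^{3-\kappa}),\qquad S_{xp}=Rz^2+O(z^{2-\kappa}),\qquad H=Rz+O(z^{1-\kappa}),\\
\bar x=O(z^{3/2-\kappa}),\qquad \frac1z\int_0^zm\,ds=O(z^{-\kappa}).
\end{gathered}
\end{equation}
The implied constants may depend on the realization.

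\begin{prop}\label{reduce}
Suppose that for large dyadic $T$ there are stopping times $\tau_T\le T$, $\tau_T<z_*$, which satisfy \eqref{Sp} and, for some $0<c<1$,
\begin{equation}\label{two}
\av{\int_0^{\tau_T}m\,dz}\le CT^{1-c},\qquad |g|\av{\int_0^{\tau_T}P\,dz}\le CT^{2-c}.
\end{equation}
Then, almost surely on the event that $\tau_T=T$ for all large dyadic $T$, the cubic law holds with every exponent $\kappa<c\beta'/2$.
\end{prop}

\begin{proof}
Fix a small $\ep>0$. By Markov's inequality and the Borel--Cantelli lemma, almost surely on this event and for all large dyadic $T$,
\[
\sup_{[0,T]}S_p\le T^{1+\ep},\qquad\int_0^Tm\le T^{1-c+\ep},\qquad|g|\int_0^TP\le T^{2-c+\ep}.
\]
Then $\sup_{[0,T]}S_x\le CT^{3+\ep}$. By \eqref{omega} and Jensen's inequality, $\int_0^T\omega\le CT^{1-c\beta'+\ep}$. So \eqref{energy} and \eqref{qv2} give
\[
[\bar p_i]_z=O(z^{1-c\beta'+\ep}),\qquad[M_H]_z=O(z^{2-c\beta'+2\ep}),\qquad[M_{xp}]_z=O(z^{4-c\beta'+2\ep}).
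\]
A continuous local martingale $M$ is a time-changed Brownian motion, so $M(z)=O(1+[M]_z^{1/2+\ep})$ almost surely. For small $\ep$ we get
\[
\bar p=O(z^{1/2-\kappa}),\qquad M_H=O(z^{1-\kappa}),\qquad M_{xp}=O(z^{2-\kappa}).
\]
Inserting these bounds in \eqref{energy} and \eqref{var} and integrating gives \eqref{law}.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{noise} and one of (a), (b), (c). There is $\kappa>0$, depending only on $d,\sigma,\beta$, such that almost every realization obeys the cubic law \eqref{law}.
\end{theorem}

\begin{proof}
We verify \eqref{two} with $\tau_T=T$. In cases (a) and (b) we have $\nu=q$, so Proposition~\ref{unit} gives \eqref{hyp}, and Corollary~\ref{deloc} applies.

In case (c) we use \eqref{defoc}. The Fourier transform of $\Delta a_1$ is nonnegative, and it is bounded below on the unit ball. Thus $\mathcal X_1\ge c\int_{|\xi|\le1}|\xi|^2|\hat\rho|^2$. Majorize the indicator of the unit ball by a nonnegative Schwartz function with Fourier support in $\{|\xi|\le1\}$. Splitting at $|\xi|=\ep$, we find for every $\ep>0$
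\[
m\le C\int_{|\xi|\le1}|\hat\rho|\,d\xi\le C\ep+C(\mathcal X_1/\ep)^{1/2}.
\]
Hence $m^3\le C\mathcal X_1$, and
\begin{equation}\label{m56}
\av{\int_0^Tm\,dz}\le CT^{5/6}.
\end{equation}

It remains to bound $P$ when $g<0$. We let $L\to0$ in \eqref{defoc} and use Fatou's lemma. If $d=1$, this gives $\av{\int_0^T\!\int\rho^{\sigma+2}}\le CT^{1/2}$. That suffices, since $P\le1+\int\rho^{\sigma+2}$.

If $d\ge2$, it gives $\av{\int_0^T\!\int\rho^{\sigma+1}U}\le CT^{1/2}$ with $U=|x|^{-1}*\rho$. For $\eta=T^{-3/2+\ep}$ we therefore have
\[
\av{\int_0^T\!\!\int_{U>\eta}\rho^{\sigma+1}}\le CT^{2-\ep}.
\]
On the set $\{U\le\eta\}$ we use Hedberg's argument \cite{Hed}. Let $f^*$ be the Hardy--Littlewood maximal function of $|\nabla\Psi|$. Comparing $\Psi(x)$ with its average over a ball of radius $\lambda$ gives
\[
|\Psi(x)|\le C\lambda f^*(x)+C\big(\lambda^{1-d}U(x)\big)^{1/2}.
\]
Optimizing in $\lambda$ gives $\rho^{1+\sigma_1}\le C(f^*)^2U^{\sigma_1}$ with $\sigma_1=2/(d-1)$. Hence
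\[
\int_{U\le\eta}\rho^{1+\sigma_1}\le CS_p\,\eta^{\sigma_1}.
\]
If $\sigma\le\sigma_1$, then $\int_{U\le\eta}\rho^{1+\sigma}\le1+CS_p\eta^{\sigma_1}$, and \eqref{two} follows from \eqref{Sp}.

If $\sigma>\sigma_1$, write $\sigma=\vartheta\sigma_1+(1-\vartheta)\sigma_2$ with $\sigma_2>\sigma$ and $(d-2)\sigma_2<2$. The H\"older and Gagliardo--Nirenberg inequalities and \eqref{Sp} give, for $z\le T$,
\[
\av{\int_{U\le\eta}\rho^{1+\sigma}}\le C\eta^{\vartheta\sigma_1}T^{\vartheta+(1-\vartheta)d\sigma_2/2}
=CT^{\frac{d\sigma}2-\frac{4\vartheta}{d-1}+\ep\vartheta\sigma_1}.
\]
Let $\sigma_2\uparrow2/(d-2)$, or $\sigma_2\to\infty$ if $d=2$. Then $\vartheta\to\frac12(d-1)(2-(d-2)\sigma)$, so
\[
\frac{d\sigma}2-\frac{4\vartheta}{d-1}\longrightarrow\frac{(5d-8)\sigma}2-4<1 .
\]
A suitable $\sigma_2$ and a small $\ep$ give \eqref{two}.
\end{proof}

\begin{remark}
Suppose that $\beta>d$. For the linear equation, and for the defocusing Kerr medium $\sigma=1$ with $d\le3$, the proof gives \eqref{two} with $c=1/6$ (take $\ep=1/2$). Every $\kappa<1/12$ is then allowed.
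\end{remark}

\begin{remark}
The bound \eqref{m56} holds for every defocusing power in \eqref{nls}. So do the statements on $H$, $\bar x$ and $m$ in \eqref{law}. The restriction $(5d-8)\sigma<10$ is used only for $S_x$ and $S_{xp}$.
\end{remark}

\subsection{The mean spread}

In cases (a)--(c), $M_H$ and $M_{xp}$ are true martingales by \eqref{Sp}. Averaging \eqref{var} gives the integrated form of Fannjiang's variance identity:
\begin{equation}\label{meanid}
\begin{split}
\av{S_x(z)}={}&S_x(0)+2S_{xp}(0)z+2H(0)z^2+\frac23Rz^3\\
&+\frac{2g(2-d\sigma)}{\sigma+1}\int_0^z(z-s)\av{P(s)}ds .
\end{split}
\end{equation}
In case (a) the Gagliardo--Nirenberg inequality already makes the last term $o(z^3)$. Corollary~\ref{deloc} lets us go one order further.

\begin{theorem}\label{mean}
In case (c), $\av{S_x(z)}=\frac23Rz^3+O(z^{3-\kappa})$ for some $\kappa>0$. In case (a),
\[
\frac1z\int_0^z\av{P}ds\to0\qquad\text{and}\qquad\av{S_x(z)}=\frac23Rz^3+2H(0)z^2+o(z^2).
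\]
\end{theorem}

\begin{proof}
Case (c) follows from \eqref{two} and \eqref{meanid}. In case (a) we have $2<r<r_0$. Put
\[
\Upsilon(f)=\int_0^1\|e^{iz\Delta/2}f\|_r^r\,dz\le C\|f\|_2^r .
\]
We claim that $\Upsilon(f_n)\to0$ whenever $\|f_n\|_2=1$ and $m(f_n)\to0$.

We use the $L^2$ profile decomposition of Merle--Vega, Carles--Keraani and B\'egout--Vargas; see \cite{BV} and \cite[Section~4]{KV}. Along a subsequence,
\[
f_n=\sum_{k\le N}\mathsf g_n^k\,e^{it_n^k\Delta/2}\varphi^k+w_n^N .
\]
Each $\mathsf g^k_n$ is composed of a translation, a boost and an $L^2$ dilation by $\lambda_n^k$. The profile $\varphi^k$ is the weak limit of $e^{-it_n^k\Delta/2}(\mathsf g_n^k)^{-1}f_n$. The remainders satisfy $\limsup_n\|w_n^N\|_2\le1$ and
\[
\lim_N\limsup_n\|e^{iz\Delta/2}w_n^N\|_{L^{r_0}_{z,x}}=0 .
\]
By interpolation the remainders are negligible for $\Upsilon$. A Schwartz profile with parameters $\lambda,t$ contributes at most
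\[
C\lambda^{2-d\sigma}\int_t^{t+\lambda^{-2}}(1+|z|)^{-d\sigma}dz .
\]
Since $0<d\sigma<2$, this tends to $0$ as $|\log\lambda|+|t|\to\infty$. By density the same holds for $L^2$ profiles. If instead $|\log\lambda^k_n|+|t_n^k|$ is bounded along a subsequence, then $\varphi^k=0$, because $m(f_n)\to0$ forces all translates and boosts of $f_n$ to tend weakly to $0$. This proves the claim.

By the claim and Corollary~\ref{deloc}, $T^{-1}\int_0^T\av{\Upsilon(\Psi(s))}ds\to0$. For any $N>0$ and any function $f$, splitting at $|\Psi|=N$ and using Young's inequality gives
\[
P\le2N^{r-2}\|\Psi-f\|_2+C\|f\|_r^r+2N^{r-r_0}\|\Psi\|_{r_0}^{r_0}.
\]
At time $z$ take $f=e^{i(z-s)\Delta/2}\Psi(s)$. Average over $z\in[s,s+\lambda]$, over $s\in[0,T]$ and over the ensemble. Proposition~\ref{unit} gives
\[
\limsup_{T\to\infty}\frac1T\int_0^T\av Pdz\le CN^{r-2}\lambda^c+CN^{r-r_0}.
\]
Let $\lambda\to0$ and then $N\to\infty$, and use \eqref{meanid}.
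\end{proof}

\section{Singularity}

In the critical and supercritical focusing cases, singularities can form with positive probability \cite{F,dBD}. For the supercritical case the cubic law appears in \cite{F} only as an upper bound on the mean. We show that its leading term is attained by almost every realization that does not collapse in finite or infinite time.

\begin{theorem}\label{alt}
Assume \eqref{noise}, and let $g\in\R$, $\sigma>0$ and $(d-2)\sigma<2$. There are $\ep_1,\kappa>0$ such that, almost surely, at least one of the following holds:
\begin{itemize}
\item[(i)] $z_*<\infty$ and $\sup_{z<z_*}P(z)=\infty$;
\item[(ii)] $z_*=\infty$ and $\limsup_{z\to\infty}z^{-\ep_1}P(z)=\infty$;
\item[(iii)] the cubic law \eqref{law} holds with exponent $\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
For large dyadic $T$ let
\[
\tau_T=T\wedge\inf\{z:\|\Psi(z)\|_r^\nu\ge T^{\ep_0}\}.
\]
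By \eqref{life}, $\tau_T<z_*$. Before $\tau_T$ we have $P\le T$, so $S_p\le2H+CT$ and \eqref{Sp} holds. Condition \eqref{hyp} holds by the definition of $\tau_T$. Corollary~\ref{deloc} then gives \eqref{two} with $c=\ep_0$.

Take $0<\ep_1<r\ep_0/\nu$. If (i) and (ii) both fail, then $z_*=\infty$ and $P(z)=O(z^{\ep_1})$. In that case $\tau_T=T$ for all large $T$, and Proposition~\ref{reduce} gives (iii).
\end{proof}

\section{Conclusion}

In cases (a)--(c) the cubic law is a property of almost every single realization of the medium. Its constant $2R/3$ does not depend on the nonlinearity. It describes true broadening, since the squared width $S_x-|\bar x|^2$ obeys the same law and the mass in any moving unit ball tends to zero in time average. In the subcritical case the two leading coefficients of the mean spread are those of Fannjiang's exact critical formula. For the remaining energy-subcritical nonlinearities, unbounded self-interaction energy is the only possible obstruction.

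We have not optimized $\kappa$, which is small in the focusing case. We do not know whether alternative (ii) of Theorem~\ref{alt} can have positive probability. The proofs use the dispersion of the Schr\"odinger group and are written for pure states, so they do not cover the mixed states or the zero Fresnel number limit considered in \cite{F}.

\end{document}
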